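\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\rd}{\mathrm d}
\newcommand{\ii}{\bm i}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp rigidity of Siegel Brownian motion at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading order of the largest error in the particle counts of half-lines for Siegel Brownian motion with $\beta\geq1$. For any bounded initial configuration and $t=N^{\alpha+o(1)}$ with $0\leq\alpha<1$, the error at time $t$ is asymptotic in probability to $\pi^{-1}\sqrt{2(1-\alpha)/\beta}\,\log N$. Its supremum over all later times is asymptotic to $\pi^{-1}\sqrt{2(1-\alpha)(2-\alpha)/\beta}\,\log N$. From time $N$ on, the error is $O(\sqrt{\log N})$. The upper bounds hold for all polynomially bounded initial data, with no assumption on the limiting density. They rest on a local law with error $\sqrt{\log N}/(N\eta)$, obtained from a damping effect along random characteristics. The lower bounds follow from a coupling with a Gaussian field.
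\end{abstract}

\maketitle

\section{Introduction}
Menon and Yu~\cite{MY} introduced Siegel Brownian motion as the radial part of a diffusion on the Siegel upper half-space. In the normalization of~\cite{Yu}, it is the particle system
\begin{equation}\label{sde}
\rd\sigma_i=\frac1N\Big(\coth\sigma_i+\sum_{j\neq i}\frac{\sinh\sigma_i}{\cosh\sigma_i-\cosh\sigma_j}\Big)\rd t+\sqrt{\frac2{N\beta}}\,\rd B_i\,,\quad 1\leq i\leq N.
\end{equation}
It belongs to the family of radial Heckman--Opdam processes~\cite{Sch}. As in~\cite{Yu}, we take $\beta\geq1$ and work with the strong solution started from $0\leq\sigma_1(0)\leq\dots\leq\sigma_N(0)$. At positive times all these inequalities are strict.

Yu~\cite{Yu} recently proved rigidity for~\eqref{sde} when the initial empirical measure is finitely supported and independent of $N$. The main theorem there bounds the error in the number of particles in any half-line by $C(\log N+t^{-1/2})$ for $0<t\leq\frac13\log N$, with an unspecified constant $C$.

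For Dyson and unitary Brownian motion, rigidity has been proved by the method of characteristics in~\cite{HL,AH,AL,AgH}; see also~\cite{HX} for confinement from general initial data. Sharp constants are known in equilibrium. At a single time they were found by Claeys, Fahs, Lambert and Webb~\cite{CFLW} for unitary invariant ensembles, and by Bourgade, Lopatto and Zeitouni~\cite{BLZ} for Wigner matrices and $\beta$-ensembles, using the local law of~\cite{BMP}. The largest bulk counting error in these models is $\pi^{-1}\sqrt{2/\beta}\log N$. Following work of Bourgade and Falconet~\cite{BF} on the unitary group, Keles~\cite{Kel} found the space-time maximum $\pi^{-1}\sqrt2\log N$ for the stationary Hermitian Ornstein--Uhlenbeck process. That proof uses the determinantal structure at $\beta=2$.

In this paper we obtain the sharp constants for~\eqref{sde}, both at a single time and in space-time, for every $\beta\geq1$ and without an upper limit on time. To our knowledge, no space-time law of this kind was known for $\beta\neq2$ or for general initial data, even for Dyson Brownian motion. The constants decrease with $\log t/\log N$ and vanish at $t=N$. This agrees with the crossover to picket fence statistics for products of random matrices~\cite{ABK,Ahn}.

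We take from~\cite{Yu} the stochastic Hamilton--Jacobi equation, its two families of characteristics, and the relation between the variance and a hyperbolic derivative. Random characteristics were used earlier in~\cite{vSW}. The main new step is to follow the resolvent error multiplied by $\sin(\Im z)$. Along a random characteristic this quantity is damped at a rate that dominates the variance of its noise. The resulting local law gains a factor $\sqrt{\log N}$ over~\cite{Yu}. With this gain, the counting error equals a martingale up to $O(\sqrt{\log N})$, regardless of the local density.

\subsection{Main results}
The letters $C,c$ denote positive constants which may depend on $\beta$ and on the fixed parameters of each statement, but not on $N$ or the initial configuration. We always assume that $N$ is large.

The initial configuration is deterministic and may depend on $N$. Put
\[
S_N(z,t)=\frac1N\sum_{i=1}^N\log(\cosh z-\cosh\sigma_i(t))\,,\qquad m_N=\partial_zS_N\,,
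\]
and let $S_\infty$ be the solution by characteristics of
\begin{equation}\label{HJ}
\partial_tS_\infty+\tfrac12(\partial_zS_\infty)^2=\tfrac12\,,\qquad S_\infty(\cdot,0)=S_N(\cdot,0)\,.
\end{equation}
By Lemma~\ref{lem:limit}, $m_\infty=\partial_zS_\infty$ is the resolvent of a probability measure $\mu_t$ on $[0,\infty)$. For $E\geq0$, the counting functions of~\cite{Yu} are
\[
\fn_N(E,t)=1+\tfrac1N\#\{i:\sigma_i(t)\leq E\}\,,\qquad \fn_\infty(E,t)=1+\mu_t([0,E])\,.
\]
We study
\[
\cM(t)=N\sup_{E\geq0}|\fn_N(E,t)-\fn_\infty(E,t)|\,,\qquad\text{and set}\quad \ell(t)=\log\Big(2+\frac N{1+t}\Big)\,.
\]

\begin{theorem}\label{thm:upper}
Let $A\geq1$ and $D>0$, and suppose that $\sigma_N(0)\leq N^A$.

\emph{(a)} With probability at least $1-N^{-D}$, simultaneously for all $t\geq N^{-A}$,
\[
\cM(t)\leq\frac1\pi\sqrt{\frac2\beta\,\ell(t)\big((1+D)\log N+\ell(t)\big)}+C\sqrt{\log N}\,.
\]

\emph{(b)} For each $t\geq N^{-A}$, with probability at least $1-N^{-D}$,
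\[
\cM(t)\leq\frac1\pi\sqrt{\frac2\beta(1+D)\,\ell(t)\log N}+C\sqrt{\log N}\,.
\]
\end{theorem}

Part (a) with $A=2$ contains \cite[Theorem 1]{Yu}, whose bound is trivial for $t<N^{-2}$. It also gives $\sup_{t\geq N}\cM(t)\leq C\sqrt{\log N}$. The next theorem shows that both bounds are attained as $D\downarrow0$.

\begin{theorem}\label{thm:sharp}
Suppose that $\sigma_N(0)\leq M$ for a fixed $M$, and that $\log t_N/\log N\to\alpha\in[0,1)$. Then, in probability,
\[
\frac{\cM(t_N)}{\log N}\to\frac1\pi\sqrt{\frac{2(1-\alpha)}\beta}\,,\qquad
\sup_{t\geq t_N}\frac{\cM(t)}{\log N}\to\frac1\pi\sqrt{\frac{2(1-\alpha)(2-\alpha)}\beta}\,.
\]
The second limit is unchanged if the supremum is restricted to $t_N\leq t\leq2t_N$.
\end{theorem}

In particular, on the window $(\log N)^{-2}\leq t\leq\frac13\log N$ of~\cite{Yu}, the largest counting error is $\big(\frac2{\pi\sqrt\beta}+o(1)\big)\log N$. Both theorems depend on the following local law.

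\begin{theorem}\label{thm:local}
Let $A\geq1$ and $D>0$. For every initial configuration, with probability at least $1-N^{-D}$,
\[
|m_N(z,t)-m_\infty(z,t)|\leq C\frac{\sqrt{\log N}}{N\eta}
\]
for all $t\in[0,N^A]$ and all $z=E+\ii\eta$ with $|E|\leq N^A$ and $N^{-A}\leq\eta\leq\pi$.
\end{theorem}

\begin{corollary}\label{coro:gap}
Let $A\geq1$, $D>0$ and $\sigma_N(0)\leq N^A$. With probability at least $1-N^{-D}$, the following holds for all $t\in[N^{-A},N^A]$, $E\geq0$ and $h\in(0,1]$. If $N\mu_t([E-h,E+h])\geq C\sqrt{\log N}$, then some $\sigma_i(t)$ lies within $3h$ of $E$.
\end{corollary}

Suppose that, at a fixed time $t_0>0$, the density is at least $c\sqrt{E_0-E}$ in a fixed left neighbourhood of an edge $E_0$. Corollary~\ref{coro:gap} then gives
\[
\sigma_N(t_0)\geq E_0-CN^{-2/3}(\log N)^{1/3}\,,
\]
where~\cite{Yu} has $(\log N)^{2/3}$. We do not improve the bound of~\cite{Yu} on the other side of the edge.

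\subsection{Organization of this paper}
Section~\ref{sec:pre} collects the identities for the resolvent and its evolution. Section~\ref{sec:apriori} proves Theorem~\ref{thm:local} and Corollary~\ref{coro:gap}. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:lower}. The proofs of three lemmas are postponed to Section~\ref{sec:app}.

\section{Notation and preliminaries}\label{sec:pre}
We write $z=E+\ii\eta$, $\cS=\{0<\eta<\pi\}$ and $\Lambda=\sqrt{\log N}$. A prime on a holomorphic function denotes its complex derivative. For a compactly supported probability measure $\mu$ on $[0,\infty)$, let $\nu$ be the sum of $\mu$ and its reflection in $0$, so that $\nu$ has mass $2$. With $k(z)=\frac12\coth\frac z2$ and arguments in $(0,2\pi)$, set
\[
S_\mu(z)=\int\log(\cosh z-\cosh\sigma)\,\rd\mu(\sigma)\,,\qquad m_\mu(z)=S_\mu'(z)=\int k(z-x)\,\rd\nu(x)\,.
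\]
These functions are holomorphic for $0<\eta<2\pi$. We have $m_\mu(\bar z+2\pi\ii)=\overline{m_\mu(z)}$ and $m_\mu(-\bar z)=-\overline{m_\mu(z)}$. On the line $\eta=\pi$, therefore, $m_\mu$ is real and $m_\mu(\ii\pi)=0$. On that line we also have $\Im S_\mu=\pi$.

An estimate containing a constant $C$ holds \emph{with overwhelming probability on} an event $\cE$ if, for every $D'>0$, we can choose $C$ so that $\PP(\cE\text{ occurs and the estimate fails})\leq N^{-D'}$. We repeatedly use the exponential inequality for a continuous real local martingale $U$ started at $0$:
\begin{equation}\label{expineq}
\PP\big(U_t\geq u\text{ and }\langle U\rangle_t\leq v\text{ for some }t\big)\leq e^{-u^2/(2v)}\,.
\end{equation}

\subsection{Ward type estimates}
Define
\begin{gather*}
p(z)=|k'(z)|=\frac1{2(\cosh E-\cos\eta)}\,,\\
P(z)=\int p(z-x)\,\rd\nu(x)\,,\qquad Q(z)=\int\big(\Im k(z-x)\big)^2\,\rd\nu(x)\,.
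\end{gather*}

\begin{lemma}\label{lem:ward}
For $m=m_\mu$ and $z\in\cS$,
\begin{gather}
\Im m=-P\sin\eta\,,\qquad |m'|\leq P\,,\qquad |m|^2\leq1+2P\cos\eta\,,\label{ward1}\\
\Re m'-\cot\eta\,\Im m=2Q\,,\qquad Q\leq\min\{P,|\Im m|/\eta\}\,,\label{ward2}\\
\sin\eta\,\max\{|m''|,|(m\coth z)'|\}\leq|\Im m|+2\sqrt{PQ}\,.\label{ward3}
\end{gather}
Moreover $P\leq C/\eta^2$ and $|m|\leq C/\eta$. If $\eta\geq\pi/2$, then $P\leq1$ and $|m|\leq1$.
\end{lemma}
\begin{proof}
Direct computation gives
\[
\Im k=-p\sin\eta\,,\quad |k|^2=\tfrac14+p\cos\eta\,,\quad k'=\tfrac14-k^2\,,\quad p\,|\sinh z|=|k|\,.
\]
With Cauchy--Schwarz this gives~\eqref{ward1}. The identity in~\eqref{ward2} follows from $\Re k'=\frac14-|k|^2+2(\Im k)^2$. The bounds on $Q$ follow from $p\sin^2\eta\leq1$ and $|\Im k|\leq\frac12\cot\frac\eta2\leq1/\eta$.

Since $|k|\leq\frac12+\sqrt p$, we have $|k''|=2|k|p\leq p+2p^{3/2}$. Let $k_\pm,p_\pm$ denote the values at $z\pm\sigma$. Then $|\cosh z-\cosh\sigma|^{-2}=4p_+p_-$ and $2\sinh z\cosh\sigma=\sinh(z+\sigma)+\sinh(z-\sigma)$. Hence
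\[
\Big|\partial_z\frac{\cosh z}{\cosh z-\cosh\sigma}\Big|=4p_+p_-|\sinh z|\cosh\sigma\leq2\big(|k_+|p_-+|k_-|p_+\big)\leq\sum_\pm\big(p_\pm+2p_\pm^{3/2}\big)\,.
\]
Thus $|m''|$ and $|(m\coth z)'|$ are both at most $\int(p+2p^{3/2})\rd\nu$, and Cauchy--Schwarz gives~\eqref{ward3}. The last assertions follow from the formula for $p$ and~\eqref{ward1}.
\end{proof}

\subsection{Method of characteristics}
Let $m_0=m_N(\cdot,0)$ and $\omega_t=\sqrt{t(1+t)}$. The next lemma is a hyperbolic analogue of Biane's description of free convolution~\cite{Bia}. Its first part is contained in~\cite{Yu}.

\begin{lemma}\label{lem:limit}
For $z\in\cS$ and $t\geq0$, the equation $z=\xi+tm_0(\xi)$ has a unique solution $\xi\in\cS$, and $1+tm_0'(\xi)\neq0$. The function
\[
S_\infty(z,t)=S_N(\xi,0)+\tfrac t2\big(m_0(\xi)^2+1\big)
\]
solves~\eqref{HJ}, and $m_\infty(z,t)=m_0(\xi)$. For $t>0$,
\begin{equation}\label{mbound}
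|m_\infty|^2\leq1+2/t\,,\qquad|\Im m_\infty|\leq5/\omega_t\,.
\end{equation}
There is a probability measure $\mu_t$ with $m_\infty(\cdot,t)=m_{\mu_t}$ and $\Im S_\infty(\cdot,t)=\Im S_{\mu_t}$. It is supported in $[0,\sigma_N(0)+t+1+2\sqrt t]$ and has density at most $\min\{1/t,2/\omega_t\}$.
\end{lemma}
The proof is in Section~\ref{pf:limit}.

Let $\nu_t^N$ and $\nu_t$ be the symmetrizations of the empirical measure and of $\mu_t$. Write $P_N,Q_N$ and $P_\infty,Q_\infty$ for the associated functions, and $P_0$ for $P_N(\cdot,0)$. Let $\bar m,\bar P,\bar Q$ be the averages, as in $\bar m=\frac12(m_N+m_\infty)$. Set
\[
X=N(S_N-S_\infty)\,,\qquad Y=\Im X\,,\qquad\fd(E,t)=N(\nu_t^N-\nu_t)((-\infty,E])\,.
\]
By symmetry, $\cM(t)=\sup_{E\in\R}|\fd(E,t)|$ for $t>0$. The function $Y(\cdot,t)$ is bounded and harmonic on $\cS$. Its boundary values are $0$ on $\eta=\pi$ and $-\pi\fd(\cdot,t)$ almost everywhere on $\R$. Therefore
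\begin{equation}\label{maxpr}
|Y(z,t)|\leq\pi\cM(t)\,,\qquad z\in\cS\,.
\end{equation}

\begin{lemma}[\cite{Yu}]\label{lem:sde}
We have $X(\cdot,0)=0$ and
\begin{equation}\label{transport}
\rd X+\bar mX'\,\rd t=\big(\tfrac12+R_N\big)\rd t+\rd L\,,
\end{equation}
where $R_N=(\frac1\beta-\frac12)m_N'-\frac12m_N\coth z$ and
\begin{gather*}
\rd L(z,t)=-\sqrt{\frac2{\beta N}}\sum_if_z(\sigma_i(t))\,\rd B_i\,,\\
f_z(\sigma)=\frac{\sinh\sigma}{\cosh z-\cosh\sigma}=k(z-\sigma)-k(z+\sigma)\,.
\end{gather*}
\end{lemma}
For completeness the computation is given in Section~\ref{pf:sde}.

\section{An a priori bound}\label{sec:apriori}
\subsection{Stopping time bound}
Fix $A\geq1$ and let
\[
\mathcal R=\big\{\xi\in\cS:|\Re\xi|\leq N^{3A},\ \Im\xi\geq N^{-A},\ \tan(\tfrac12\Im\xi)\leq6N\big\}\,.
\]
For an integer $s\in[0,N^A]$ and $\xi\in\mathcal R$, let $\bar Z_t=\bar Z_{s,t}(\xi)$ solve $\partial_t\bar Z_t=\bar m(\bar Z_t,t)$ with $\bar Z_s=\xi$. This process is adapted, and $\eta_t=\Im\bar Z_t$ is decreasing. Let $\tau$ be the smaller of $N^A$ and the time at which $\eta_t$ reaches $N^{-A}$. By~\eqref{ward1},
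\begin{equation}\label{budget}
\frac{\rd}{\rd t}\log\tan\frac{\eta_t}2=-\bar P(\bar Z_t,t)\,,\qquad\text{so}\quad\int_s^\tau\bar P\,\rd t\leq\log(12N^{A+1})\,.
\end{equation}
Since $|\bar m'|\leq\bar P$, it follows that
\begin{equation}\label{jac}
|\partial_\xi\bar Z_{s,t}(\xi)|\leq12N^{A+1}\,,\qquad s\leq t\leq\tau\,.
\end{equation}

\begin{lemma}\label{lem:damping}
Let $V_t=\sin\eta_t\,X'(\bar Z_t,t)$. For each $s$ and $\xi$, with overwhelming probability,
\[
\sup_{s\leq t\leq\tau}|V_t|\leq|V_s|+C\Lambda\,.
\]
The constant does not depend on $s$ or $\xi$.
\end{lemma}
\begin{proof}
All functions are evaluated along the characteristic. Differentiating~\eqref{transport} in $z$ and applying It\^o's formula, we get
\[
\rd V_t=-\big(\bar m'-\cot\eta_t\Im\bar m\big)V_t\,\rd t+\sin\eta_t\,(R_N'\,\rd t+\rd L')\,.
\]
Let $\Phi_t=\int_s^t(\bar m'-\cot\eta_r\Im\bar m)\rd r$. By~\eqref{ward2} and~\eqref{budget}, $\theta_t=\Re\Phi_t=2\int_s^t\bar Q\,\rd r$ is nondecreasing and at most $C\log N$. We have
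\[
V_t=e^{-\Phi_t}V_s+\int_s^te^{\Phi_r-\Phi_t}\sin\eta_r\,R_N'\,\rd r+e^{-\Phi_t}U_t\,,\qquad U_t=\int_s^te^{\Phi_r}\sin\eta_r\,\rd L'\,.
\]
By positivity, $P_N\leq2\bar P$, $Q_N\leq2\bar Q$ and $|\Im m_N|\leq2|\Im\bar m|$. Also $\int_s^\tau|\Im\bar m|\rd r\leq\pi$. By~\eqref{ward3} and Cauchy--Schwarz, the drift integral has modulus at most
\[
2\pi+4\Big(\int_s^t\bar P\,\rd r\Big)^{1/2}\Big(\int_s^te^{-2(\theta_t-\theta_r)}\bar Q\,\rd r\Big)^{1/2}\leq2\pi+2\Big(\int_s^t\bar P\,\rd r\Big)^{1/2}\leq C\Lambda\,.
\]

For the martingale, the identity $|k'|\sin\eta=|\Im k|$ gives
\[
\rd\langle U,\overline U\rangle_t\leq\tfrac4\beta e^{2\theta_t}Q_N\,\rd t\leq4e^{2\theta_t}\rd\theta_t\,,\qquad\text{so}\quad\langle U,\overline U\rangle_t\leq2e^{2\theta_t}\,.
\]
Apply~\eqref{expineq} to $\pm\Re U$ and $\pm\Im U$. For each integer $j\geq1$, the probability that $\theta_t\leq j$ and $|U_t|\geq ue^j$ for some $t\leq\tau$ is at most $4e^{-u^2/8}$. Take $u=C\Lambda$ and sum over the $O(\log N)$ relevant values of $j$. Choosing $j$ with $j-1\leq\theta_t\leq j$, we obtain $e^{-\theta_t}|U_t|\leq eu$ for all $t\leq\tau$.
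\end{proof}

\subsection{Inversion of characteristics}
Let $\mathcal B=\{|E|\leq N^A,\ N^{-A}\leq\eta\leq\pi-1/N\}$. For long times, a backward characteristic may come extremely close to the line $\eta=\pi$. This is why we allow starting times $s>0$.

\begin{lemma}\label{lem:inverse}
For every $z\in\mathcal B$ and $t\leq N^A$, there are an integer $s\in[0,t]$ and a point $\xi\in\mathcal R$ such that $t\leq\tau$, $\bar Z_{s,t}(\xi)=z$ and $|V_s|\leq2$.
\end{lemma}
\begin{proof}
Solve $\partial_r\zeta_r=\bar m(\zeta_r,r)$ backward from $\zeta_t=z$. The imaginary part increases as $r$ decreases, but it cannot reach the invariant line $\eta=\pi$. Also $|\bar m|\leq CN^A$ along the path. So the solution exists on $[0,t]$, and $|\Re\zeta_r|\leq N^{3A}$.

Let $s$ be the largest integer in $[0,t]$ such that $s=0$ or $\Im\zeta_s\geq\pi-1/N$, and put $\xi=\zeta_s$. At time $\min\{s+1,t\}$ we have $\tan(\frac12\Im\zeta)\leq2N$. Since $\bar P\leq1$ for $\eta\geq\pi/2$, the identity in~\eqref{budget} gives $\tan(\frac12\Im\xi)\leq2eN$. Thus $\xi\in\mathcal R$. If $s=0$, then $V_s=0$. Otherwise $\sin\eta_s\leq1/N$ and $|X'|\leq2N$.
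\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Use Lemma~\ref{lem:damping} with failure probability $N^{-D'}$, where $D'=10A+D+5$. Let $\mathcal R_s\subset\mathcal R$ be the random set of starting points for which its conclusion fails. By Fubini's theorem and Markov's inequality, with probability at least $1-N^{-D}$,
\[
\sum_s\operatorname{area}(\mathcal R_s)\leq CN^{4A+D-D'}\,.
\]
Work on this event and let $t\leq N^A$ be arbitrary. By Lemma~\ref{lem:inverse}, each $z\in\mathcal B$ with $\sin\eta\,|X'(z,t)|>2+C\Lambda$ is the image under $\bar Z_{s,t}$ of a point of $\mathcal R_s$ with $t\leq\tau$, for some $s$. By~\eqref{jac}, the set of such $z$ has area at most $CN^{-4A-3}$. Every point of $\mathcal B$ is therefore within distance $N^{-2A-1}$ of a point of $\mathcal B$ outside this set. The function $\sin\eta\,|X'|$ is $CN^{2A+1}$-Lipschitz on $\mathcal B$, so
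\begin{equation}\label{sinbound}
|\sin\eta|\,|X'(z,t)|\leq C\Lambda
\end{equation}
on all of $\mathcal B$. This proves the theorem for $\eta\leq\pi/2$.

For $\pi-1/N\leq\eta\leq\pi$, the bound~\eqref{sinbound} follows from $|X'|\leq2N$. By reflection it then holds for $N^{-A}\leq\eta\leq2\pi-N^{-A}$. If $\pi/2\leq\Im z\leq\pi$, bound the subharmonic function $|X'|^{1/2}$ at $z$ by its mean over the unit disc centred at $z$. Since $|\sin\eta|^{-1/2}$ is locally integrable, we get $|X'(z,t)|\leq C\Lambda$. The range of $E$ shrinks by $1$ in this step, which is repaired by running the argument with $A+1$.
\end{proof}

\subsection{Smooth counting function}
Given $B\geq3$ and $D>0$, there are $K=C\Lambda$ and an event $\cE$ with $\PP(\cE^c)\leq N^{-D-1}$ on which
\begin{equation}\label{good}
\begin{gathered}
|X'|\leq\frac K\eta\,,\qquad|Y|\leq K\log\frac\pi\eta\,,\\
|X''|+|X'\coth z|+|\cot\eta\,\Im X'|\leq\frac K{\eta^2}\,,
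\end{gathered}
\end{equation}
for $t\leq N^B$, $|E|\leq N^B$ and $N^{-B}\leq\eta<\pi$. Indeed, apply Theorem~\ref{thm:local} with $A=B+1$. Vertical integration from $\eta=\pi$ bounds $Y$. Reflection and Cauchy's estimate bound $X''$. The singularities of $\coth z$ at $\ii\pi$ and of $\cot\eta$ at $\pi$ are cancelled, because $X'(\ii\pi)=0$ and $\Im X'=0$ on $\eta=\pi$.

Fix a smooth function $\varphi\geq0$ supported in $[-1,1]$ with integral $1$. The next lemma is a form of the Helffer--Sj\"ostrand argument.

\begin{lemma}\label{lem:smooth}
On $\cE$, for $0<t\leq N^B$, $|E|\leq N^B-3$ and $N^{1-B}\leq h\leq1$,
\begin{gather}
\Big|\int\varphi(u)\,\fd(E+hu,t)\,\rd u+\tfrac1\pi Y(E+\ii h,t)\Big|\leq C\Lambda\,,\label{avg}\\
\fd(E,t)\leq-\tfrac1\pi Y(E+h+\ii h,t)+N\nu_t([E,E+2h])+C\Lambda\,,\label{right}\\
\fd(E,t)\geq-\tfrac1\pi Y(E-h+\ii h,t)-N\nu_t([E-2h,E])-C\Lambda\,.\label{left}
\end{gather}
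\end{lemma}
\begin{proof}
Let $F(y)=\int\varphi(u)Y(E+hu+\ii y,t)\rd u$. Then $F(0^+)=-\pi\int\varphi(u)\fd(E+hu,t)\rd u$. Since $Y$ is harmonic, integration by parts gives $F''(y)=h^{-1}\int\varphi'(u)\,\partial_EY\,\rd u$. Thus $|F''(y)|\leq CK/(hy)$ for $y\geq N^{-B}$, and $|F''(y)|\leq CN/(hy)$ for all $y\leq h$. Taylor's formula yields
\[
|F(0^+)-F(h)|\leq h|F'(h)|+\int_0^hy|F''(y)|\,\rd y\leq CK\,.
\]
Also $|F(h)-Y(E+\ii h,t)|\leq K$, which proves~\eqref{avg}.

For $x\in[E,E+2h]$ we have $\fd(E,t)\leq\fd(x,t)+N\nu_t([E,E+2h])$. Averaging in $x$ and using~\eqref{avg} at $E+h$ gives~\eqref{right}. The proof of~\eqref{left} is the same.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:gap}]
Take $B=A+3$. By the support and density bounds of Lemma~\ref{lem:limit}, the hypothesis forces $E\leq N^{B-1}$ and $h\geq N^{1-B}$. Suppose that no particle lies within $3h$ of $E$. Then $\nu_t^N$ does not charge $[E-3h,E+3h]$, so the averages in~\eqref{avg} at $E-2h$ and $E+2h$ differ by at least $N\mu_t([E-h,E+h])$. By~\eqref{avg} and~\eqref{good}, they differ by $O(\Lambda)$. This is a contradiction if the constant in the hypothesis is large enough.
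\end{proof}

\section{Upper bounds on the counting function}\label{sec:upper}
In this section $T=N^{2A+D+5}$, and $\cE$ is the event~\eqref{good} with $B=2A+D+8$. For $1\leq i\leq N$, the classical positions are
\[
\gamma_i(t)=\inf\{E\geq0:\mu_t([0,E])\geq i/N\}\,.
\]
For $t\leq T$ they are at most $N^{B-2}$. Monotonicity of both counting functions gives, for $t>0$,
\begin{equation}\label{quant}
\cM(t)\leq1+\max_i|\fd(\gamma_i(t),t)|\,.
\end{equation}

\subsection{The martingale term}
Fix $(z,t)$ and let $\xi$ be as in Lemma~\ref{lem:limit}. The deterministic characteristic through $(z,t)$ is $Z_r=\xi+rm_0(\xi)$, $0\leq r\leq t$. We now write $\eta_r=\Im Z_r$, and set
\[
\kappa=N\eta\,|\Im m_\infty(z,t)|\,,\qquad I_{s,t}=\Im\int_s^t\rd L(Z_r,r)\,.
\]
Since $\eta_r$ is affine in $r$,
\begin{equation}\label{eps}
\varepsilon_{s,t}:=\int_s^t\frac{\rd r}{N\eta_r^2}=\frac{t-s}{N\eta\,\eta_s}\leq\min\Big\{\frac1\kappa,\frac{t-s}{N\eta^2}\Big\}\,.
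\end{equation}

\begin{lemma}\label{lem:char}
Let $0\leq s<t\leq N^{B-1}$, $|E|\leq N^{B-1}$ and $N^{-B}\leq\eta\leq1$. On $\cE$,
\begin{gather}
|Y(z,t)-Y(Z_s,s)-I_{s,t}|\leq\pi+CK^2\varepsilon_{s,t}\,,\label{Ymart}\\
\beta\langle I_{s,t}\rangle\leq2\int_s^tQ_\infty(Z_r,r)\,\rd r+K\varepsilon_{s,t}\,.\label{QV}
\end{gather}
Moreover,
\begin{equation}\label{Qint}
2\int_0^tQ_\infty(Z_r,r)\,\rd r\leq1+\log\Big(1+\frac{25N}{(1+t)\kappa}\Big)\,.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{mbound} we have $|Z_r-z|\leq t+1$, so~\eqref{good} applies along the characteristic. Define $R_\infty$ like $R_N$, with $m_\infty$ in place of $m_N$. By~\eqref{transport},
\[
\rd X(Z_r,r)=\Big(\frac12+R_\infty+(R_N-R_\infty)-\frac{(X')^2}{2N}\Big)\rd r+\rd L(Z_r,r)\,.
\]
The last two drift terms are $O(K^2/(N\eta_r^2))$. As in~\cite{Yu}, $R_\infty$ is an exact derivative:
\[
R_\infty(Z_r,r)=\frac{\rd}{\rd r}\Big[\Big(\frac1\beta-\frac12\Big)\log(1+rm_0'(\xi))-\frac12\log\sinh Z_r\Big]\,.
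\]
The point $1+rm_0'(\xi)$ moves along a segment that avoids $0$, and $\sinh Z_r$ stays in the upper half-plane. Each argument thus changes by less than $\pi$, and~\eqref{Ymart} follows.

The numbers $\Im k(z\pm\sigma)$ have the same sign, so
\begin{equation}\label{samesign}
\int(\Im f_z)^2\,\rd\mu\leq Q(z)
\end{equation}
for every $\mu$. Hence $\beta\langle I_{s,t}\rangle\leq2\int_s^tQ_N\,\rd r$. By~\eqref{ward2} and~\eqref{good}, $2|Q_N-Q_\infty|\leq K/(N\eta_r^2)$, which proves~\eqref{QV}.

Finally, $t|m_0'(\xi)|\leq tP_0(\xi)=(\eta_0-\eta)/\sin\eta_0$. Integrating~\eqref{ward2} gives
\[
2\int_0^tQ_\infty\,\rd r=\log\frac{|1+tm_0'(\xi)|\sin\eta_0}{\sin\eta}\leq\log\frac{2\eta_0}{\sin\eta}\leq1+\log\frac{\eta_0}\eta\,.
\]
Since $\eta_0/\eta=1+Nt|\Im m_\infty(z,t)|^2/\kappa$, the bound~\eqref{Qint} follows from~\eqref{mbound}.
\end{proof}

\subsection{A fixed time}
\begin{lemma}\label{lem:fixed}
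For $N^{-A}\leq t\leq T$ and $u>0$,
\[
\PP\Big(\cE\cap\Big\{\cM(t)>\frac1\pi\sqrt{\frac2\beta(\ell(t)+C)u}+C\Lambda\Big\}\Big)\leq2Ne^{-u}\,.
\]
\end{lemma}
\begin{proof}
Fix $E=\gamma_i(t)$. Let $h$ be the largest number in $(0,1]$ with $N\nu_t([E,E+2h])\leq\Lambda$, and put $z=E+h+\ii h$. This point is deterministic. The density bound gives $h\geq N^{-A-2}$, so by~\eqref{right},
\[
\fd(E,t)\leq-\tfrac1\pi Y(z,t)+C\Lambda\quad\text{on }\cE\,.
\]
If $h=1$, then $|Y(z,t)|\leq C\Lambda$ by~\eqref{good}.

If $h<1$, then $N\nu_t([E,E+2h])=\Lambda$. On this interval $p(z-x)\geq c/h^2$, so $\kappa=Nh\sin h\,P_\infty(z,t)\geq c\Lambda$. Lemma~\ref{lem:char} with $s=0$ and~\eqref{eps} now give, on $\cE$,
\[
|Y(z,t)-I_{0,t}|\leq C\Lambda\,,\qquad\beta\langle I_{0,t}\rangle\leq\ell(t)+C\,.
\]
By~\eqref{expineq}, the probability that $\cE$ occurs and $-I_{0,t}>\sqrt{2(\ell(t)+C)u/\beta}$ is at most $e^{-u}$. The same argument with~\eqref{left} bounds $-\fd(E,t)$. Sum over $i$ and use~\eqref{quant}.
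\end{proof}

\subsection{Uniformity in time}
Define a time grid by
\[
s_0=N^{-A}\,,\qquad s_{j+1}=s_j\Big(1+\min\Big\{1,\frac{1+s_j}N\Big\}\Big)\,.
\]
An interval $[s,2s]$ contains at most $e^{\ell(s)}$ grid points, and on it $\ell\geq\ell(s)-\log2$. Hence
\begin{equation}\label{entropy}
\sum_{j:s_j\leq T}e^{-\ell(s_j)}\leq C\log N\,.
\end{equation}

\begin{lemma}\label{lem:time}
With overwhelming probability on $\cE$, we have $\cM(t)\leq\cM(s_j)+C\Lambda$ for all $j$ and all $t\in[s_j,s_{j+1}]$ with $t\leq T$.
\end{lemma}
\begin{proof}
There are polynomially many $j$, so we may fix one. Write $s=s_j$ and $h=\min\{1,\Lambda\omega_s/N\}$. For $t\geq s$, every interval of length $2h$ has $\nu_t$-mass at most $4\Lambda/N$. By~\eqref{quant} and Lemma~\ref{lem:smooth},
\[
\cM(t)\leq\frac1\pi\sup_{|E|\leq N^{B-1}}|Y(E+\ii h,t)|+C\Lambda\,.
\]
If $h=1$, we are done by~\eqref{good}.

Otherwise fix $z=E+\ii h$ and $t\in(s,s_{j+1}]$. Since $t-s\leq\omega_s^2/N$, we have $\varepsilon_{s,t}\leq\Lambda^{-2}$. By~\eqref{ward2} and~\eqref{mbound},
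\[
\int_s^tQ_\infty(Z_r,r)\,\rd r\leq\frac{5(t-s)}{\omega_sh}\leq\frac5\Lambda\,.
\]
Thus $\langle I_{s,t}\rangle\leq C$ on $\cE$. By~\eqref{Ymart}, \eqref{expineq} and~\eqref{maxpr}, with overwhelming probability on $\cE$,
\[
|Y(z,t)|\leq|Y(Z_s,s)|+C\Lambda\leq\pi\cM(s)+C\Lambda\,.
\]

Take a union bound over a grid in $(E,t)$ of mesh $N^{-C_1}$. The function $Y(\cdot+\ii h,t)$ is $CN/h$-Lipschitz. At a fixed $z$, equation~\eqref{transport} shows that $X$ has drift at most $CN/h^2$ and quadratic variation at most $C/h^2$ per unit time. For large $C_1$, \eqref{expineq} then bounds the oscillation of $Y$ in every grid cell by $C$, with overwhelming probability.
\end{proof}

After time $T$ the particles are close to an arithmetic progression.

\begin{lemma}\label{lem:long}
With probability at least $1-N^{-D-1}$, we have $\cM(t)\leq3$ for all $t\geq T$.
\end{lemma}
The proof is in Section~\ref{pf:long}.

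\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:long} we need only consider $t\leq T$. Part (b) is Lemma~\ref{lem:fixed} with $u=(1+D)\log N+2$.

For part (a), apply Lemma~\ref{lem:fixed} at each $s_j\leq T$ with
\[
u_j=(1+D)\log N+\ell(s_j)+2\log\log N\,.
\]
By~\eqref{entropy}, the failure probabilities sum to at most $CN^{-D}/\log N$. For $t\in[s_j,s_{j+1}]$ we have $\ell(s_j)\leq\ell(t)+\log2\leq C\log N$, and therefore
\[
\sqrt{(\ell(s_j)+C)u_j}\leq\sqrt{\ell(t)\big((1+D)\log N+\ell(t)\big)}+C\Lambda\,.
\]
Lemma~\ref{lem:time} completes the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}
Assume now that $\sigma_N(0)\leq M$. Let $\cE'$ be the intersection of the event~\eqref{good} for $B=4$, $D=1$ with the event of Theorem~\ref{thm:upper}(a) for $A=3$, $D=1$. Then $\PP(\cE')\to1$.

\subsection{Gaussian approximation}
Martingales along characteristics were used for mesoscopic central limit theorems in~\cite{HL}. Here we need a coupling at polynomially many points. We obtain it by replacing the particles in $I_{0,t}$ by their classical positions:
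\[
G(z,t)=-\sqrt{\frac2{\beta N}}\sum_i\int_0^t\Im f_{Z_r}(\gamma_i(r))\,\rd B_i(r)\,.
\]
The integrands are deterministic, so $G$ is a centred Gaussian field. For points of $\cS$ with positive real part, define
\[
g(z,\tilde z)=\log\Big|\frac{\cosh z-\overline{\cosh\tilde z}}{\cosh z-\cosh\tilde z}\Big|\geq0\,,\qquad\chi(z)=\frac{\Im\cosh z}{|\sinh z|}\,.
\]
Thus $g$ is the Green function of the half-strip. Since $|\sinh z|^2=\sinh^2E+\sin^2\eta$,
\begin{equation}\label{chi}
\tanh E\,\sin\eta\leq\chi(z)\leq\sin\eta\,.
\end{equation}
Call $(z,t)$ \emph{admissible} if $t\in[N^{-1},N]$, $0<E\leq N^2$, $N^{-1}\leq\eta\leq1$ and $\kappa\geq(\log N)^2$.

\begin{lemma}\label{lem:gauss}
If $(z,t)$ is admissible, then $|Y(z,t)-G(z,t)|\leq C$ with overwhelming probability on $\cE'$. Moreover $\Var G(z,t)\leq C\log N$, and
\begin{equation}\label{var}
\beta\Var G(z,t)=\log\frac{|1+tm_0'(\xi)|\,\chi(\xi)}{\chi(z)}+O(1)\,.
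\end{equation}
If $(\tilde z,\tilde t)$ is also admissible, with starting point $\tilde\xi\neq\xi$, then
\begin{equation}\label{cov}
\beta\Cov\big(G(z,t),G(\tilde z,\tilde t)\big)\leq g(\xi,\tilde\xi)+C\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi_r(\sigma)=\Im f_{Z_r}(\sigma)$. The function $x\mapsto|\Im k(Z_r-x)|$ is unimodal and at most $1/\eta_r$. So $|\phi_r|\leq1/\eta_r$, and $\phi_r$ has total variation at most $2/\eta_r$ on $[0,\infty)$. Both $(\sigma_i)$ and $(\gamma_i)$ are ordered, so any point lies between $\sigma_i(r)$ and $\gamma_i(r)$ for at most $\cM(r)+1$ indices $i$. Hence
\[
\sum_i\big(\phi_r(\sigma_i)-\phi_r(\gamma_i)\big)^2\leq4(\cM(r)+1)/\eta_r^2\,.
\]
On $\cE'$ we have $\cM(r)\leq C\log N$ for $r\geq N^{-3}$, and always $\cM(r)\leq N$. By~\eqref{eps}, on $\cE'$,
\[
\langle I_{0,t}-G\rangle\leq\frac{C\log N}\kappa+\frac CN\leq\frac C{\log N}\,.
\]
The first assertion follows from~\eqref{expineq} and~\eqref{Ymart}.

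Replacing $\frac1N\sum_i\phi_r\tilde\phi_r(\gamma_i)$ by $\int\phi_r\tilde\phi_r\,\rd\mu_r$ costs at most $4/(N\eta_r\tilde\eta_r)$. By~\eqref{eps} and Cauchy--Schwarz,
\[
\beta\Cov\big(G(z,t),G(\tilde z,\tilde t)\big)=2\int_0^{t\wedge\tilde t}\!\int\phi_r\tilde\phi_r\,\rd\mu_r\,\rd r+O(1)\,.
\]
This also holds when the two points coincide. With~\eqref{samesign} and~\eqref{Qint} it gives $\Var G\leq C\log N$.

By symmetry, a characteristic that meets the imaginary axis lies on it. Hence $W_r=\cosh Z_r$ and $\tilde W_r=\cosh\tilde Z_r$ stay in the upper half-plane. They are distinct if $\xi\neq\tilde\xi$, by Lemma~\ref{lem:limit}. Since $\partial_rW_r=m_\infty(Z_r,r)\sinh Z_r$, partial fractions in $\cosh\sigma$ give
\begin{align*}
\int f_{Z_r}f_{\tilde Z_r}\,\rd\mu_r&=1-\partial_r\log\big(W_r-\tilde W_r\big)\,,\\
\int f_{Z_r}\overline{f_{\tilde Z_r}}\,\rd\mu_r&=1-\partial_r\log\Big(W_r-\overline{\tilde W_r}\Big)\,.
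\end{align*}
Subtract and take real parts to get $2\int\phi_r\tilde\phi_r\,\rd\mu_r=-\partial_rg(Z_r,\tilde Z_r)$. As $g\geq0$, this proves~\eqref{cov}. Letting $\tilde\xi\to\xi$ in the two identities gives
\[
2\int\phi_r^2\,\rd\mu_r=\partial_r\log\frac{|1+rm_0'(\xi)|\,|\sinh Z_r|}{\Im W_r}\,,
\]
which proves~\eqref{var}.
\end{proof}

\subsection{A family of characteristics}
Write $t=t_N$, fix $\lambda\in(0,1-\alpha)$, and let $\eta=N^{-\lambda}$. The notation $u\approx v$ means $u/v=N^{o(1)}$. All error terms are uniform over the points considered.

Let $y_*=c_M\min\{t,1\}$, with $c_M\in(0,1]$ to be chosen. Then $y_*\approx1$. By the pigeonhole principle, there is $x_0\in[0,M]$ such that $[x_0,x_0+y_*]$ contains a fraction at least $y_*/(M+1)$ of the initial particles. Put $J=[x_0+y_*,x_0+2y_*]$. For $x\in J$, each of these particles $\sigma$ satisfies $p(x+\ii y_*-\sigma)\geq c/y_*^2$. Therefore
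\[
|\Im m_0(x+\ii y_*)|\geq c_1/(M+1)
\]
with a universal $c_1>0$. Choose $c_M=\min\{1,c_1/(M+1)\}$.

For $x\in J$ and $\tau\in[t,2t]$, the function $y\mapsto y+\tau\Im m_0(x+\ii y)$ is nonpositive at $y_*$ and equals $\pi$ at $\pi$. Choose $y\in(y_*,\pi)$ at which it equals $\eta$, and set
\[
\xi=x+\ii y\,,\qquad z=\xi+\tau m_0(\xi)\,,\qquad G_{x,\tau}=G(z,\tau)\,.
\]

\begin{lemma}\label{lem:logcor}
Each such $(z,\tau)$ is admissible, and $\beta\Var G_{x,\tau}\geq(\lambda-o(1))\log N$. If
\[
\delta=\max\{N^\alpha|x-\tilde x|,\ |\tau-\tilde\tau|/t\}>0\,,
\]
then $\beta\Cov(G_{x,\tau},G_{\tilde x,\tilde\tau})\leq\max\{\log(1/\delta),0\}+o(\log N)$.
\end{lemma}
\begin{proof}
We have $y-\eta=\tau P_0(\xi)\sin y$. Here $y-\eta\approx1$ and $c\leq P_0(\xi)\leq C/y_*^2$, the lower bound because $x\leq M+2$. Consequently
\[
\sin y\approx N^{-\alpha}\,,\qquad\kappa=N\eta(y-\eta)/\tau\approx N^{1-\alpha-\lambda}\,.
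\]
Also $0<\Re z\leq M+\tau+3$, so the point is admissible.

By~\eqref{ward1} and~\eqref{ward2}, $\Re m_0'(\xi)\geq-P_0(\xi)\cos y$. Thus
\[
|1+\tau m_0'(\xi)|\sin y\geq\sin y-(y-\eta)\cos y\geq cy_*^3\,.
\]
For the last step, use $\sin y-y\cos y\geq cy^3$ when $y\leq\pi/2$, and $y-\eta\geq1$ when $y\geq\pi/2$. The variance bound now follows from~\eqref{var} and~\eqref{chi}, since $x\geq y_*$.

Next, factor the differences of hyperbolic cosines in $g$, and use $\cos(y-\tilde y)\geq\cos(y+\tilde y)$ to discard the factor containing $x+\tilde x$. This gives
\begin{equation}\label{green}
g(\xi,\tilde\xi)\leq\frac12\log\frac{\cosh(x-\tilde x)-\cos(y+\tilde y)}{\cosh(x-\tilde x)-\cos(y-\tilde y)}\leq\frac12\log\Big(1+\frac{C\sin y\sin\tilde y}{|\xi-\tilde\xi|^2}\Big)\,.
\end{equation}
The time $\tau=(\Im\xi-\eta)/|\Im m_0(\xi)|$ is a ratio of two positive harmonic functions of $\xi$ on $\{\eta<\Im\xi<\pi\}$. The distance $\delta_0$ from $\xi$ to the boundary of this strip is at least $N^{-\alpha-o(1)}$. If $|\xi-\tilde\xi|\leq\delta_0/2$, Harnack's inequality gives $|\log\tau-\log\tilde\tau|\leq C|\xi-\tilde\xi|/\delta_0$. Since $|\tau-\tilde\tau|\leq t$, in all cases $|\xi-\tilde\xi|\geq c\delta_0|\tau-\tilde\tau|/t$. Together with $|\xi-\tilde\xi|\geq|x-\tilde x|$, this gives $|\xi-\tilde\xi|\geq N^{-\alpha-o(1)}\delta$. Insert this in~\eqref{green} and use~\eqref{cov}.
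\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
We compare $G$ with a branching random walk, as is customary for log-correlated fields; see for instance~\cite{Kis}. We use two facts about finite centred Gaussian vectors~\cite[Chapter 2]{AT}. The Sudakov--Fernique inequality states that $\E\max G_a\geq\E\max H_a$ whenever $\E(G_a-G_{\tilde a})^2\geq\E(H_a-H_{\tilde a})^2$ for all $a,\tilde a$. Gaussian concentration states that
\[
\PP\big(|\max G_a-\E\max G_a|>u\big)\leq2\exp\big(-u^2/(2\max\Var G_a)\big)\,.
\]

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The function $\ell$ is decreasing and $\ell(t_N)=(1-\alpha+o(1))\log N$. So the upper bounds follow from Theorem~\ref{thm:upper}, as $D>0$ is arbitrary.

For the lower bounds, take $d=1$ for the single time $t=t_N$, and $d=2$ for the interval $[t,2t]$. Fix an integer $n\geq1$ and $\epsilon\in(0,1)$. Put
\[
n_0=\lceil N^\alpha\rceil\,,\qquad b=\lfloor N^{\lambda/(n+1)}\rfloor\,,\qquad v=\frac{(1-\epsilon)\lambda\log N}{\beta(n+1)}\,.
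\]
Consider the indices $a=(a_0,a_1,\dots,a_n)$ with $a_0\in\{0,\dots,n_0-1\}$ and $a_j\in\{0,\dots,\lfloor b/4\rfloor\}^d$ for $j\geq1$. Let $w=\sum_{j=1}^na_jb^{-j}\in[0,\frac12]^d$, and define
\[
x_a=x_0+y_*+\frac{y_*(a_0+w_1)}{n_0}\,,\qquad\tau_a=\begin{cases}t\,,&d=1\,,\\ t(1+w_2)\,,&d=2\,.\end{cases}
\]
Write $G_a=G_{x_a,\tau_a}$, and let $z_a$ be the corresponding point. If $a$ and $\tilde a$ first differ in position $j\in\{0,\dots,n\}$, then $\delta\geq N^{-o(1)}b^{-j}$. Lemma~\ref{lem:logcor} gives, for large $N$,
\[
\E(G_a-G_{\tilde a})^2\geq\frac{2\lambda(n+1-j)}{\beta(n+1)}\log N-o(\log N)\geq2(n+1-j)v\,.
\]
Let $H_a=\sum_{j=1}^n\zeta(a_0,\dots,a_j)$, where the variables $\zeta(\cdot)$ are independent centred Gaussians of variance $v$. Then $\E(H_a-H_{\tilde a})^2\leq2(n+1-j)v$, so $\E\max G_a\geq\E\max H_a$.

Each $a_j$ with $j\geq1$ takes $b_1\approx N^{\theta_0}$ values, where $\theta_0=d\lambda/(n+1)$. Choose $0<\theta<\theta_0+\alpha/n$ and put $u=\sqrt{2v\theta\log N}$. Then $q=\PP(\zeta\geq u)\approx N^{-\theta}$. A given vertex has a child whose variable is at least $u$ with probability $1-(1-q)^{b_1}\geq\frac12\min\{1,b_1q\}$. Choosing such children successively, we see that the subtree rooted at $(a_0,a_1)$ contains an index with $H_a\geq nu$ with probability at least
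\[
q_1=q\big(\tfrac12\min\{1,b_1q\}\big)^{n-1}\,.
\]
There are $n_0b_1$ independent subtrees, and
\[
\frac{\log(n_0b_1q_1)}{\log N}\to\alpha+(\theta_0-\theta)+(n-1)\min\{0,\theta_0-\theta\}>0\,.
\]
Hence $\PP(\max H_a\geq nu)\to1$. Since $\max H_a$ dominates any one $H_a$, it follows that $\E\max H_a\geq(1-o(1))nu-C\Lambda$.

By Gaussian concentration, $\max G_a\geq nu-o(\log N)$ with probability tending to $1$. There are polynomially many indices, so Lemma~\ref{lem:gauss} and~\eqref{maxpr} give, with probability tending to $1$,
\[
\pi\max_a\cM(\tau_a)\geq\max_aY(z_a,\tau_a)\geq\Big(\sqrt{\frac{2(1-\epsilon)\lambda n^2\theta}{\beta(n+1)}}-o(1)\Big)\log N\,.
\]
Let $\theta\uparrow\theta_0+\alpha/n$, $\epsilon\downarrow0$ and $n\to\infty$. The square root tends to $\sqrt{2\lambda(d\lambda+\alpha)/\beta}$. As $\lambda\uparrow1-\alpha$, this tends to $\sqrt{2(1-\alpha)/\beta}$ for $d=1$, and to $\sqrt{2(1-\alpha)(2-\alpha)/\beta}$ for $d=2$.
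\end{proof}

\section{Appendix}\label{sec:app}
\subsection{Proof of Lemma~\ref{lem:limit}}\label{pf:limit}
\begin{proof}
Let $0<\Im z<2\pi$ and consider the rectangle $[-R,R]\times[\epsilon,2\pi-\epsilon]$, with $\epsilon$ small and then $R$ large. For $0\leq s\leq t$, the function $\xi+sm_0(\xi)-z$ has negative imaginary part on the bottom side and positive imaginary part on the top side. Its real part is negative on the left side and positive on the right side. By the argument principle, it has exactly one zero, counted with multiplicity, as it does for $s=0$.

This zero is holomorphic in $z$ and smooth in $t$. By the sign of $\Im m_0$, it lies in $\cS$ when $z$ does, and on $\Im\xi=\pi$ when $\Im z=\pi$. Implicit differentiation gives $\partial_zS_\infty=m_0(\xi)$ and~\eqref{HJ}.

Let $z\in\cS$ and $\eta_0=\Im\xi$. Then
\[
t|\Im m_\infty|=tP_0(\xi)\sin\eta_0=\eta_0-\eta\,.
\]
This gives $|\Im m_\infty|\leq\pi/t$ and $P_0(\xi)\cos\eta_0\leq1/t$. By~\eqref{ward1}, $|m_\infty|^2\leq1+2/t$. Using the last bound for $t\leq1$ and the first for $t\geq1$ gives~\eqref{mbound}.

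The function $-\Im m_\infty$ is positive, bounded and harmonic on $\cS$, and it vanishes on $\eta=\pi$. The Poisson kernel of the lower boundary is $\pi^{-1}p(z-x)\sin\eta$. Therefore
\[
\Im m_\infty(z,t)=\Im\int k(z-x)\rho_t(x)\,\rd x
\]
for an even function $\rho_t$ with $0\leq\rho_t\leq\min\{1/t,2/\omega_t\}$.

Suppose that $|E|>\sigma_N(0)+t+1+2\sqrt t$. Since $t|m_\infty|\leq t+1$, we have $|\Re\xi|-\sigma_N(0)>2\sqrt t$, and so $P_0(\xi)\leq1/(2t)$. Then $\eta_0-\eta\leq\eta_0/2$, which gives $t|\Im m_\infty|\leq\eta$. Letting $\eta\downarrow0$ shows that $\rho_t$ vanishes there.

The difference $m_\infty-\int k(\cdot-x)\rho_t(x)\rd x$ is a real constant. As $E\to\pm\infty$ we have $m_\infty\to\pm1$ and $k\to\pm\frac12$. Thus the constant is $0$ and $\int\rho_t=2$. Let $\mu_t$ have density $\rho_t$ on $[0,\infty)$. Then $S_\infty-S_{\mu_t}$ is constant in $z$, and its imaginary part vanishes on $\eta=\pi$.
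\end{proof}

\subsection{Proof of Lemma~\ref{lem:sde}}\label{pf:sde}
\begin{proof}
Put $x_i=\cosh\sigma_i$, $w=\cosh z$ and $F_j=\sum_i(w-x_i)^{-j}$. By It\^o's formula,
\[
\rd x_i=\frac1N\Big[\Big(1+\frac1\beta\Big)x_i+\sum_{j\neq i}\frac{x_i^2-1}{x_i-x_j}\Big]\rd t+\sqrt{\frac2{N\beta}}\sinh\sigma_i\,\rd B_i\,.
\]
We have $\sum_ix_i/(w-x_i)=wF_1-N$ and
\begin{align*}
\sum_{i\neq j}\frac{x_i^2-1}{(x_i-x_j)(w-x_i)}&=\tfrac12\big[(w^2-1)(F_1^2-F_2)-N(N-1)\big]\,,\\
\sum_i\frac{x_i^2-1}{(w-x_i)^2}&=(w^2-1)F_2-2wF_1+N\,.
\end{align*}
So $NS_N=\sum_i\log(w-x_i)$ has martingale part $L$ and drift
\[
-\frac{(w^2-1)F_1^2}{2N}+\frac{N+1}2+\frac1N\Big[\Big(\frac1\beta-1\Big)wF_1+\Big(\frac12-\frac1\beta\Big)(w^2-1)F_2\Big]\,.
\]
Since $Nm_N=F_1\sinh z$ and $Nm_N'=wF_1-(w^2-1)F_2$, this equals $-\frac N2m_N^2+\frac{N+1}2+R_N$. Subtracting $N$ times~\eqref{HJ} gives~\eqref{transport}.
\end{proof}

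\subsection{Proof of Lemma~\ref{lem:long}}\label{pf:long}
\begin{proof}
Let $\varrho=(i/N)_{i=1}^N$ and $y(t)=\sigma(t)-t\varrho$. The drift in~\eqref{sde} equals
\[
\varrho+\frac1N\sum_{e}\psi_e(e\cdot\sigma)\,e\,,
\]
where $e$ runs over the $N^2$ vectors $e_i$ and $e_i\pm e_j$, $i>j$, formed from the standard basis. Here $\psi_e(u)=\coth u-1$ for $e=e_i$, and $\psi_e(u)=k(u)-\frac12$ otherwise. In both cases $0\leq u\psi_e(u)\leq1$ for $u>0$. Since $e\cdot y\leq e\cdot\sigma$, the drift of $|y|^2$ is at most $2N+2/\beta\leq4N$.

For any $T'\geq1$, the process $|y(t)|^2+4N(T'-t)$ is thus a nonnegative supermartingale on $[0,T']$. The maximal inequality gives
\[
\PP\Big(\sup_{t\leq T'}|y(t)|\geq\frac{T'}{2N}\Big)\leq\frac{4N^2(N^{2A+1}+4NT')}{T'^2}\leq\frac{20N^{2A+3}}{T'}\,.
\]
Sum over $T'=2^jT$, $j\geq1$. With probability at least $1-N^{-D-1}$, we have $|\sigma_i(t)-it/N|\leq t/N$ for all $i$ and all $t\geq T$. In that case $\#\{i:\sigma_i(t)\leq E\}$ is within $2$ of $N\min\{E/t,1\}$.

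On the other hand, $\mu_t$ has mass $1$, density at most $1/t$, and support in $[0,t+N^A+1+2\sqrt t]$. Hence
\[
0\leq\min\{E/t,1\}-\mu_t([0,E])\leq\frac{N^A+1+2\sqrt t}t\leq\frac1N\,,\qquad t\geq T\,.
\]
The two estimates together give $\cM(t)\leq3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} A. Adhikari and J. Huang, \emph{Dyson Brownian motion for general $\beta$ and potential at the edge}, Probab. Theory Related Fields \textbf{178} (2020), 893--950.
\bibitem{AL} A. Adhikari and B. Landon, \emph{Local law and rigidity for unitary Brownian motion}, arXiv:2202.06714.
\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random fields and geometry}, Springer, 2007.
\bibitem{AgH} A. Aggarwal and J. Huang, \emph{Edge rigidity of Dyson Brownian motion with general initial data}, Electron. J. Probab. \textbf{29} (2024), 1--62.
\bibitem{Ahn} A. Ahn, \emph{Extremal singular values of random matrix products and Brownian motion on $GL(N,\mathbb C)$}, arXiv:2201.11809.
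\bibitem{ABK} G. Akemann, Z. Burda and M. Kieburg, \emph{Universality of local spectral statistics of products of random matrices}, arXiv:2008.11470.
\bibitem{Bia} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.
\bibitem{BF} P. Bourgade and H. Falconet, \emph{Liouville quantum gravity from random matrix dynamics}, arXiv:2206.03029.
\bibitem{BLZ} P. Bourgade, P. Lopatto and O. Zeitouni, \emph{Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices}, arXiv:2312.13335.
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. \textbf{390} (2022), 1017--1079.
\bibitem{CFLW} T. Claeys, B. Fahs, G. Lambert and C. Webb, \emph{How much can the eigenvalues of a random Hermitian matrix fluctuate?}, Duke Math. J. \textbf{170} (2021), 2085--2235.
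\bibitem{HL} J. Huang and B. Landon, \emph{Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials}, Probab. Theory Related Fields \textbf{175} (2019), 209--253.
\bibitem{HX} J. Huang and S. Xu, \emph{Support of Dyson Brownian motion}, arXiv:2609.01770.
\bibitem{Kel} A. Keles, \emph{Non-intersecting Brownian motions and Gaussian multiplicative chaos}, arXiv:2508.11505.
\bibitem{Kis} N. Kistler, \emph{Derrida's random energy models}, in Lecture Notes in Math. \textbf{2143}, Springer, 2015.
\bibitem{MY} G. Menon and T. Yu, \emph{Siegel Brownian motion}, arXiv:2309.04299.
\bibitem{Sch} B. Schapira, \emph{The Heckman--Opdam Markov processes}, Probab. Theory Related Fields \textbf{138} (2007), 495--519.
\bibitem{vSW} P. von Soosten and S. Warzel, \emph{Random characteristics for Wigner matrices}, Electron. Commun. Probab. \textbf{24} (2019), 1--12.
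\bibitem{Yu} T. Yu, \emph{Local rigidity of Siegel Brownian motion}, arXiv:2611.35836.
\end{thebibliography}
\end{document}
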